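\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\Fl}{\overline{\mathbb{F}}_{\ell}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\res}{\mathsf{b}}

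\begin{document}

\title[Unitary periods of cuspidal representations]{Unitary periods of cuspidal representations of $\mathrm{GL}_n$ over an arbitrary non-archimedean local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F/F_0$ be a separable quadratic extension of non-archimedean local fields of any characteristic and any residue characteristic $p$. For every cuspidal representation of $\GL_n(F)$ over an algebraically closed field of characteristic $\ell\neq p$, supercuspidal or not, we compute the dimension of the space of linear forms invariant under a unitary group. When $\ell$ is odd, this dimension is one if the representation has a Galois invariant $\ell$-adic lift, and zero otherwise. When $\ell=2$, the Galois invariant representations with no such lift have multiplicity two for the quasi-split unitary group and zero for the other one. We also extend to fields of positive characteristic the multiplicity formula of Feigon--Lapid--Offen and Beuzart-Plessis for generic complex representations.
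\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F/F_0$ be a separable quadratic extension of non-archimedean local fields of residue characteristic $p$, with non-trivial automorphism $\sigma$ and quadratic character $\omega$. The group $G=\GL_n(F)$ acts on the space $X$ of invertible hermitian matrices, and the stabilizers $G_x$ are the unitary subgroups of $G$. There are two orbits. We write $X^+$ for the orbit of the antidiagonal permutation matrix and $X^-$ for the other one. For an irreducible smooth representation $\pi$ of $G$, put
$$d^{\pm}(\pi)=\dim\Hom_{G_x}(\pi,1),\qquad x\in X^{\pm}.$$
When $n$ is even, $d^+$ refers to the quasi-split unitary group and $d^-$ to the non-quasi-split one.

Jacquet \cite{J01} conjectured that a complex supercuspidal representation is distinguished by a unitary group exactly when it is \emph{$\sigma$-invariant}, meaning $\pi^\sigma\cong\pi$, and that the multiplicity is then one. For $F$ of characteristic $0$ this was proved by Feigon, Lapid and Offen \cite{FLO}. Their work, completed by Beuzart-Plessis \cite{BP}, gives $d^\pm(\pi)$ for all generic complex $\pi$.

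Zou \cite{Z} used type theory to prove the conjecture when $p\neq2$, for $F$ of any characteristic and for supercuspidal representations over an algebraically closed field of characteristic $\ell\neq p$. Cui, Lanard and Lu \cite{CLL} extended the distinction criterion to $p=2$ for $F$ of characteristic $0$.

When $\ell>0$ there are cuspidal representations which are not supercuspidal, and less is known about them. For $p\neq2$, Zou showed that distinction still implies $\sigma$-invariance, and observed that the converse fails for finite groups. For $n=2$, Liu and Lu \cite{LL} have classified the modular representations distinguished by the multiplicative group of a quaternion division algebra, a close relative of the anisotropic unitary group. For the subgroup $\GL_n(F_0)$ and $p\neq2$, the distinguished cuspidal representations have been classified by Kurinczuk, Matringe and S\'echerre \cite{KMS}.

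The question is therefore to compute $d^\pm(\pi)$ for all cuspidal $\pi$, with no hypothesis on $F$, $p$ or $\ell\ne p$. This paper answers it. By a \emph{lift} of a cuspidal $\Fl$-representation $\pi$ we mean an integral cuspidal $\Ql$-representation whose reduction is $\pi$.

\begin{theorem}\label{main}
Let $\ell\neq p$ be a prime and let $\pi$ be a cuspidal $\Fl$-representation of $G$. Then
$$(d^+(\pi),d^-(\pi))=\begin{cases}
(1,1)&\text{if $\pi$ has a $\sigma$-invariant lift},\\
(2,0)&\text{if $\ell=2$, $\pi^\sigma\cong\pi$ and $\pi$ has no $\sigma$-invariant lift},\\
(0,0)&\text{otherwise}.
\end{cases}$$
\end{theorem}

The three cases can be told apart explicitly. Let $\nu$ be the unramified character of the Weil group given by the absolute value.

\begin{theorem}\label{lift}
Let $\pi$ be a $\sigma$-invariant cuspidal $\Fl$-representation of $G$.
\begin{enumerate}
\item If $\pi$ is supercuspidal, it has a $\sigma$-invariant lift.
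\item Suppose that $\pi$ is not supercuspidal and $\ell$ is odd, and let $\varphi$ be an irreducible constituent of the Langlands parameter of $\pi$. Then $\pi$ has no $\sigma$-invariant lift if and only if $\varphi$ extends to a representation $\varphi'$ of $W_{F_0}$ such that $\varphi'\omega\cong\varphi'\nu^i$ for some $i\in\mathbb Z$.
\item Suppose that $\pi$ is not supercuspidal and $\ell=2$. Then $n$ is even, and $\pi$ has a $\sigma$-invariant lift if and only if $(-1)^{n/2}$ is not a norm from $F$.
\end{enumerate}
\end{theorem}

Part (1) is due to Zou for $p\ne2$. The shape of Theorem \ref{main}, with a separate rule for $\ell=2$, parallels \cite{KMS}. For $n=2$, the condition in (3) is the one found in \cite{LL}. Note that multiplicity one fails when $\ell=2$. For instance, if $F/F_0$ is unramified and $n$ is even, then $d^+(\pi)=2$ for every $\sigma$-invariant cuspidal non-supercuspidal $\pi$.

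Our treatment of positive characteristic applies to all irreducible representations, and gives the following.

\begin{theorem}\label{generic}
Let $\pi=\delta_1\times\dots\times\delta_k$ be an irreducible generic complex representation of $G$, with the $\delta_i$ essentially square-integrable, and let $t$ be the number of indices $i$ with $\delta_i^\sigma\cong\delta_i$. Then $(d^+(\pi),d^-(\pi))$ equals $(0,0)$ if $\pi^\sigma\not\cong\pi$. If $\pi^\sigma\cong\pi$, it equals $(1,0)$ when $t=0$ and $(2^{t-1},2^{t-1})$ when $t\geq1$.
\end{theorem}

In characteristic $0$ this is \cite[Theorem 0.2]{FLO} together with \cite[Theorem 3]{BP}, and we use that case as an input. The new case is that of positive characteristic, including characteristic $2$.

A cuspidal representation over any algebraically closed field of characteristic $\ell\neq p$ has an unramified twist defined over $\Fl$, or over $\overline{\mathbb Q}$ if $\ell=0$. Unramified twists and extension of scalars affect neither $d^\pm$ nor $\sigma$-invariance. So the theorems above cover all coefficient fields. In particular, the main theorems of \cite{Z} hold with no condition on $p$.

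\begin{corollary}
A supercuspidal representation $\pi$ of $G$ over an algebraically closed field of characteristic different from $p$ has $d^\pm(\pi)=1$ if $\pi^\sigma\cong\pi$, and $d^\pm(\pi)=0$ otherwise.
\end{corollary}

We now describe the proof. Sections 2 and 3 fix notation and recall the description of the integral Bernstein centres $Z$ of $G$ and $Z'$ of $G'=\GL_n(F_0)$. In Section 4 we show that an element of $Z'$ which kills all cuspidal representations in characteristic $0$ also kills all cuspidal $\Fl$-representations of finite length. The quotient of $Z'$ by these elements is explicit. In Section 5 we prove Theorem \ref{lift} and compute the fibre $B$ of this quotient above $\pi$, which has dimension at most $2$.

In Section 6 we show that Jacquet's transfer of Kloosterman integrals between $X$ and $G'$ preserves integrality. In Section 7 we show that it preserves cuspidality, and deduce that $d^+(\pi)+d^-(\pi)\leq\dim B$. Reduction modulo $\ell$ gives the reverse inequality when $\pi$ has a $\sigma$-invariant lift. The remaining case is treated in Section 8, by showing that relatively cuspidal representations are generic. Section 9 passes from characteristic $0$ to characteristic $p$ by the method of close fields.

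Unlike the argument of \cite{Z}, ours is not purely local, since it relies on the Bessel identities of \cite{FLO}. We do not compute $d^\pm(\pi)$ for non-cuspidal modular representations.

\section{Notation and basic definitions}

\subsection{Coefficients}
Fix a prime $\ell\neq p$. Let $\cO$ be the ring of integers of a finite extension of $W(\Fl)[1/\ell]$ containing $\sqrt p$ and the eighth roots of unity. Let $\KK$ be an algebraic closure of its fraction field, and fix an isomorphism $\KK\cong\mathbb C$. Twisting by unramified characters congruent to $1$ shows that lifts may be taken over $\KK$ instead of $\Ql$. All representations are smooth. We write $\cS(Y)$ for the locally constant compactly supported $\cO$-valued functions on a space $Y$.

\subsection{Groups}
Put $g^*=\sigma({}^tg)$ and $x\cdot g=g^*xg$, and let $G$ act on functions on $X$ by $(gf)(x)=f(x\cdot g)$. Let $w_n$ be the antidiagonal permutation matrix and $\varpi$ a uniformizer of $F_0$. Let $N\subset G$ be the upper unitriangular group and $P_i=M_iN_i$ the standard parabolic subgroup of type $(i,n-i)$, and put
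$$\zeta_i=\diag(\varpi1_i,1_{n-i}).$$
Primes denote the corresponding subgroups of $G'=\GL_n(F_0)$, which acts on functions on itself by right translation.

Fix a non-trivial character $\psi_0:F_0\to\cO^\times$, and define characters of $N$ and $N'$ by
$$\psi(u)=\psi_0\Big(\mathrm{tr}_{F/F_0}\sum u_{i,i+1}\Big),\qquad\psi'(u)=\psi_0\Big(\sum u_{i,i+1}\Big).$$
Twisted coinvariants under a closed subgroup of $N$ form an exact functor commuting with extension of scalars. In particular they preserve $\cO$-torsion-freeness.

For an irreducible $\Fl$-representation $\pi$, Frobenius reciprocity and an invariant measure on $X$ give
\begin{equation}\label{frob}
d^\pm(\pi^\vee)=\dim\Hom_G(\pi^\vee,C^\infty(X^\pm,\Fl))=\dim\Hom_G(\cS(X^\pm),\pi).
\end{equation}
Each of the three cases of Theorem \ref{main} is stable under $\pi\mapsto\pi^\vee$, so we are free to work with the last space.

\section{Preliminaries on parameters and the Bernstein centre}

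In this section $E$ denotes $F$ or $F_0$.

\subsection{Cuspidal parameters}\label{param}
We use the following results of Vign\'eras \cite{V96,V01}. Through the supercuspidal support, the generic irreducible $\Fl$-representations of $\GL_n(E)$ correspond bijectively to the semisimple $n$-dimensional $\Fl$-representations of $W_E$. This is compatible with reduction modulo $\ell$, and supercuspidal representations correspond to irreducible parameters. Cuspidal representations are generic, and they are exactly the reductions of the integral cuspidal $\KK$-representations. We call their parameters \emph{cuspidal}. A \emph{lift} of a cuspidal parameter is an irreducible integral $\KK$-representation whose semisimplified reduction is that parameter.

Let $I_E^\ell$ be the kernel of the map from the inertia group onto $\mathbb Z_\ell$. Let $\theta$ be an irreducible representation of $I_E^\ell$, and let $W_L$ be its stabilizer in $W_E$. The ramification index of $L/E$ is a power of $\ell$, and $\dim\theta$ is prime to $\ell$. The representation $\theta$ is defined over $\cO$ and extends to $W_L$, and we fix an extension. The functor
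$$V\longmapsto[V]=\Ind_{W_L}^{W_E}(\theta\otimes V)$$
is an equivalence from representations of $W_L/I_E^\ell$ to representations of $W_E$ whose restriction to $I_E^\ell$ is a sum of conjugates of $\theta$. Its inverse is $\Hom_{I_E^\ell}(\theta,-)$ (see \cite[\S2.4.4]{CHT}).

The group $W_L/I_E^\ell$ is topologically generated by elements $\iota,\Fr$ with $\Fr\,\iota\,\Fr^{-1}=\iota^Q$, where $Q$ is the residue cardinality of $L$. Its irreducible $\Fl$-representations are the unramified characters. Let $\mu_r(Q)$ be the set of roots of unity in $\KK$ of $\ell$-power order whose orbit under $\xi\mapsto\xi^Q$ has $r$ elements. If $e$ is the order of $Q$ modulo $\ell$, then
\begin{equation}\label{lengths}
\mu_r(Q)\neq\varnothing\iff r=1\ \text{ or }\ r=e\ell^v\text{ for some }v\geq0.
\end{equation}
The irreducible $\KK$-representations of dimension $r$ are the $V(\xi,t)$, for $\xi\in\mu_r(Q)$ and $t\in\KK^\times$. Here $\iota$ acts by $\diag(\xi,\xi^Q,\dots,\xi^{Q^{r-1}})$, the element $\Fr$ permutes the coordinate lines cyclically, and $\Fr^r=t$.

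Hence a cuspidal parameter $\phi$ is the semisimplification of $[V(1,t_0)]$ for some $t_0\in\Fl^\times$ and some $r$ as in \eqref{lengths}. We call $(\theta,L,r,t_0)$ its \emph{data}. Its lifts are the $[V(\xi,t)]$ with $\xi\in\mu_r(Q)$ and $t$ reducing to $t_0$. If $\varphi$ is an irreducible constituent of $\phi$, then $e=e(\varphi)$ is the number of distinct twists $\varphi\nu^i$, and
$$\phi\cong\varphi\oplus\varphi\nu\oplus\dots\oplus\varphi\nu^{r-1}.$$
In particular, two cuspidal parameters of the same dimension with a common constituent are isomorphic.

\subsection{The integral Bernstein centre}\label{centre}
Assume that $E$ has characteristic $0$, and let $Z_E$ be the centre of the category of smooth $\cO[\GL_n(E)]$-modules.

\begin{theorem}[Helm \cite{H1,H2}, Helm--Moss \cite{HM}]\label{helm}\leavevmode
\begin{enumerate}
\item The ring $Z_E$ is a product of finitely generated reduced flat $\cO$-algebras $\se Z_E$, the primitive idempotents $\se$ being indexed by the restrictions of parameters to $I_E^\ell$. The points of these algebras over $\KK$ or $\Fl$ are the semisimple $n$-dimensional representations of $W_E$, and $Z_E$ acts on an irreducible representation through its semisimple parameter.
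\item The ring $\se Z_E$ is the ring of conjugation invariant functions on the moduli scheme of parameters of type $\se$.
\item If $\Gamma$ is compactly induced from a generic character, then $\se\Gamma$ is admissible over $\se Z_E$, and its Whittaker coinvariants are free of rank one over $\se Z_E$.
\end{enumerate}
\end{theorem}

We use (2) in two ways. An element of $Z_E$ has a value in $A$ on any smooth representation of $W_E$ on $A^n$, where $A$ is an $\cO$-algebra, and this value is compatible with change of $A$. Conversely, a function defined functorially on isomorphism classes of families of parameters of type $\se$, such as a coefficient of a characteristic polynomial, belongs to $\se Z_E$.

Write $Z=Z_F$ and $Z'=Z_{F_0}$. Restriction of parameters defines a homomorphism $\res:Z\to Z'$.

Fix $\theta$ and $r$ with $\mu_r(Q)\ne\varnothing$, and write $|\mu_r(Q)|=rc$. Let $A$ be the quotient of the polynomial ring $\cO[\xi]$ by the monic polynomial whose set of roots is $\mu_r(Q)$. The formulas of \S\ref{param} define a family $[V(\xi,t)]$ over $A[t^{\pm1}]$. It contains all irreducible $\KK$-parameters of its block. Put
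$$s=\det(\iota-1\mid V(\xi,t))=\prod_{i=0}^{r-1}(\xi^{Q^i}-1).$$

\begin{lemma}\label{ring}
The ring of invariants of $\xi\mapsto\xi^Q$ in $A$ is $\cO[s]$, and $\cO[s]\otimes\Fl\cong\Fl[s]/(s^c)$. The image of $Z_E$ in $A[t^{\pm1}]$ is $C=\cO[s][t^{\pm1}]$.
\end{lemma}

\begin{proof}
We have $A\otimes\Fl=\Fl[\xi]/(\xi-1)^{rc}$, and in this ring $s$ is a unit multiple of $(\xi-1)^r$. So $1,s,\dots,s^{c-1}$ span a direct summand of $A$ of rank $c$. This summand is contained in the ring of invariants, which also has rank $c$, so they are equal.

The image of $Z_E$ consists of invariants, since $V(\xi,t)\cong V(\xi^Q,t)$. It contains $s$ and $t^{\pm1}$, which are, up to sign, the determinants of $\iota-1$ and $\Fr^{\pm1}$ on $\Hom_{I_E^\ell}(\theta,-)$.
\end{proof}

Let $\fc\subset Z'$ be the ideal of elements vanishing on all irreducible $\KK$-parameters. On each block, $Z'/\fc$ is zero or one of the rings $C$. Its $\Fl$-points are the cuspidal parameters, given by $(s,t)=(0,t_0)$.

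\section{Cuspidal representations of finite length}

\begin{proposition}\label{flat}
Assume that $F_0$ has characteristic $0$. Then $\fc$ annihilates every $\Fl$-representation of $G'$ of finite length whose irreducible constituents are cuspidal.
\end{proposition}

We deduce this from a statement about finite groups. Both statements may be proved after a finite extension of $\cO$, so in this section we enlarge $\cO$ as needed.

\subsection{The finite field case}
Let $Q$ be a power of $p$ and $\mathsf G=\GL_m(\mathbb F_Q)$. Let $I\subset\cO[\mathsf G]$ be the two-sided ideal generated by the averaging idempotents of the unipotent radicals of the proper parabolic subgroups.

\begin{proposition}\label{finite}
The algebra $\cO[\mathsf G]/I$ is $\cO$-torsion-free.
\end{proposition}

Let $\cR_m$ be the $\cO$-span of the irreducible characters of $\mathsf G$. Let $\cR_m^{\rm ind}$ be the submodule spanned by the characters parabolically induced from proper Levi subgroups. Call an element of $\mathsf G$ \emph{elliptic} if its characteristic polynomial is irreducible. The next lemma is related to the computation of indecomposables in Morava $E$-theory by Hutchinson, Marsh and Strickland \cite{HMS}, who treat $\ell$ odd and $Q\equiv1\pmod\ell$.

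\begin{lemma}\label{chars}
If $\chi\in\cR_m$ vanishes on elliptic elements, then it agrees on semisimple elements with an element of $\cR_m^{\rm ind}$.
\end{lemma}

\begin{proof}
Put $T_m=\mathbb F_{Q^m}^\times\subset\mathsf G$. For a character $\alpha$ of $T_m$, let $R_m(\alpha)$ be the Deligne--Lusztig virtual character. We recall two facts from Green's theory \cite[Chapter IV]{Mac}.

First, $R_m(\alpha)(g)=0$ unless the eigenvalues of $g$ form a single Galois orbit. If they are the conjugates of $y$, where $y$ has degree $\delta$ and has $b$ Jordan blocks in $g$, then
\begin{equation}\label{green}
R_m(\alpha)(g)=\prod_{i=1}^{b-1}(1-Q^{\delta i})\sum_{i=0}^{\delta-1}\alpha(y^{Q^i}).
\end{equation}

Secondly, $\bigoplus_m\cR_m$ is a tensor product of rings of symmetric functions, one for each cuspidal character, and the $\pm R_m(\alpha)$ are the power sums in these factors. A power sum is orthogonal to products and pairs to $\pm1$ with the elementary symmetric function of the same degree. Hence
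$$r_m(\chi)=\sum_\alpha\langle\chi,R_m(\alpha)\rangle\,\alpha$$
defines an isomorphism from $\cR_m/\cR_m^{\rm ind}$ onto the module of Galois invariant $\cO$-combinations of characters of $T_m$. By \eqref{green}, $r_m(\chi)$ agrees with $\chi$ at elliptic elements.

Thus $h=r_m(\chi)$ vanishes at the elliptic elements of $T_m$. We claim that
\begin{equation}\label{sumind}
h=\sum_{d\mid m,\ d<m}\Ind_{T_d}^{T_m}r_d(\chi_d),\qquad\chi_d\in\cR_d.
\end{equation}
Let $S$ be the Sylow $\ell$-subgroup of $T_m$. If $Y$ is a Galois orbit of elements of order prime to $\ell$, the characteristic function of $YS$ is an $\cO$-combination of characters. So we may assume that $h\neq0$ is supported on $YS$. Among the proper divisors $d$ of $m$ with $Y\subset T_d$, choose one for which $T_d\cap S$ is largest. Since the subgroups of $S$ are totally ordered, $h$ is supported on $T_d$. It is therefore induced from a unique $\cO$-combination of characters of $T_d$, which is Galois invariant. This proves \eqref{sumind}.

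Now fix a proper divisor $d$ of $m$. Let $j$ be the map from conjugacy classes of $\GL_d(\mathbb F_Q)$ to those of $\mathsf G$ which multiplies the size of every Jordan block by $m/d$. Explicitly, if $g=g_sg_u$ is the Jordan decomposition, let $\mathbb F_Q[U]$ act on $\mathbb F_Q^d$ by $U=g_u-1$. Then $j(g)$ is the operator $g_s\otimes(1+U^{d/m})$ on $\mathbb F_Q^d\otimes_{\mathbb F_Q[U]}\mathbb F_Q[U^{d/m}]$.

If $g$ has order prime to $\ell$, so does $j(g)$. If $D$ is an $\ell$-group centralizing $g$, then $j(gy)=j(g)(y\otimes1)$ for $y\in D$. So for $\chi'\in\cR_m$, the function $y\mapsto\chi'(j(gy))$ is an $\cO$-combination of characters of $D$. Since $\cO$ contains all roots of unity of order prime to $\ell$, this shows that $\chi'\circ j$ restricts to an $\cO$-combination of characters on every elementary subgroup. By Brauer's theorem \cite[\S11.1]{Se}, pullback by $j$ maps $\cR_m$ to $\cR_d$.

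Its adjoint $j_*$ therefore maps $\cR_d$ to $\cR_m$. The functions in the image of $j_*$ are supported on the image of $j$, so they vanish on semisimple elements. By \eqref{green} we have $R_m(\alpha)\circ j=R_d(\alpha|_{T_d})$, whence $r_m(j_*\chi_d)=\Ind_{T_d}^{T_m}r_d(\chi_d)$. It follows that $\chi-\sum_dj_*\chi_d$ lies in $\ker r_m=\cR_m^{\rm ind}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Let $\epsilon$ be the idempotent attached to a generic character of a maximal unipotent subgroup. Put $\Gamma=\cO[\mathsf G]\epsilon$ and $\mathsf E=\epsilon\cO[\mathsf G]\epsilon$. The simple modules of $\cO[\mathsf G]/I$ are cuspidal, hence generic, so $\epsilon$ generates the unit ideal of this algebra. It thus suffices to prove that $\mathsf E/\epsilon I\epsilon$ is torsion-free.

The algebra $\mathsf E$ is commutative. The generic irreducible characters are indexed by the semisimple classes of $\mathsf G$, with the cuspidal ones corresponding to elliptic classes. So $\mathsf E$ is an algebra of functions on semisimple classes. By the main theorem of Li and Shotton \cite{LS}, it is the span of the Brauer characters of $\mathsf G$ in characteristic $p$. In other words, it is the restriction of $\cR_m$ to semisimple classes. An element of $\mathsf E$ with a non-zero multiple in $I$ vanishes on elliptic classes. By Lemma \ref{chars}, we are reduced to showing that $\Ind_{\mathsf P}^{\mathsf G}(f)\in\epsilon I\epsilon$, where $\mathsf P$ is a proper parabolic subgroup with Levi factor $\mathsf L$, and $f\in\mathsf E_{\mathsf L}$.

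Put $\Pi=\Ind_{\mathsf P}^{\mathsf G}\Gamma_{\mathsf L}$. This is a projective module with $I\Pi=\Pi$. The Harish-Chandra restriction of $\Gamma$ is $\Gamma_{\mathsf L}$, so $\Hom_{\mathsf G}(\Gamma,\Pi)\cong\mathsf E_{\mathsf L}$. Here $\mathsf E$ acts by restriction of functions, as one checks over $\KK$.

Composition gives a bijection
$$\Hom_{\mathsf G}(\Pi,\Gamma)\longrightarrow\Hom_{\mathsf E}(\Hom_{\mathsf G}(\Gamma,\Pi),\mathsf E).$$
Indeed, it suffices to check this with $\cO[\mathsf G]$ in place of $\Pi$. There it follows from the fact that the trace form of $\cO[\mathsf G]$ is perfect on $\mathsf E\times\mathsf E$ and on $\epsilon\cO[\mathsf G]\times\cO[\mathsf G]\epsilon$.

The map $f_1\mapsto\Ind_{\mathsf P}^{\mathsf G}(ff_1)$ from $\mathsf E_{\mathsf L}$ to $\mathsf E$ is $\mathsf E$-linear, by the projection formula. Evaluating it at $f_1=1$, we see that the endomorphism $\Ind_{\mathsf P}^{\mathsf G}(f)$ of $\Gamma$ factors through $\Pi$. Its image is then contained in $I\Gamma$, so it belongs to $\epsilon I\epsilon$.
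\end{proof}

\subsection{Proof of Proposition \ref{flat}}
Let $V$ be such a representation. Decomposing it under $Z'$, we may assume that all its constituents are isomorphic to one cuspidal representation $\pi'$. Let $(J,\kappa\otimes\rho)$ be a maximal simple type in $\pi'$. Here $J$ is compact, $J^1$ is its pro-$p$-radical, $\kappa$ is a beta-extension, and $\rho$ is a cuspidal representation of $J/J^1=\mathsf G$. We use the following facts \cite{V96,MS}: the functor $\mathbf K=\Hom_{J^1}(\kappa,-)$ is exact, $\mathbf K(\pi')\cong\rho$, and $\kappa$ is the reduction of a lattice $\widetilde\kappa$ in a beta-extension.

The map $\ind_J^{G'}(\kappa\otimes\mathbf K(V))\to V$ is surjective, because $\mathbf K$ kills its cokernel. Moreover $I$ kills $\mathbf K(V)$. So $V$ is a quotient of a sum of copies of
$$\ind_J^{G'}\big(\widetilde\kappa\otimes\cO[\mathsf G]/I\big).$$
By Proposition \ref{finite}, this module is torsion-free. Over $\KK$ it is a sum of representations induced from maximal simple types, and these lie in cuspidal Bernstein components. Hence $\fc$ kills it. \qed

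\section{Base change of cuspidal parameters}

Let $\pi$ be a cuspidal $\Fl$-representation of $G$, with parameter $\phi$. An \emph{extension} of $\phi$ is a semisimple representation $\phi'$ of $W_{F_0}$ which restricts to $\phi$. It satisfies $\phi'+\phi'\omega=\Ind\,\phi$ in the Grothendieck group. So there are finitely many extensions. If $\phi'$ is a cuspidal one, then the only cuspidal ones are $\phi'$ and $\phi'\omega$, by the last sentence of \S\ref{param}.

An irreducible $\sigma$-invariant representation of $W_F$ extends to $W_{F_0}$. Thus the $\sigma$-invariant lifts of $\phi$ are those restrictions of lifts of cuspidal extensions which are irreducible.

\subsection{Invariant lifts}\label{invlifts}
In this subsection $F$ has any characteristic.

\begin{lemma}\label{odd}
If $\ell$ is odd, then $\phi$ has a $\sigma$-invariant lift if and only if it has a cuspidal extension.
\end{lemma}

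\begin{proof}
Let $\phi'$ be a cuspidal extension, and suppose that all its lifts are reducible on $W_F$. Each of them is then of the form $\Ind\,\Psi$ with $\Psi$ irreducible, and $\phi=\overline\Psi\oplus\overline\Psi{}^\sigma$, where the bar denotes semisimplified reduction.

Let $(\theta_1,L_1,r_1,t_1)$ be the data of $\phi$, and let $Q_1$ be the residue cardinality of $L_1$. The cuspidal parameter $\overline\Psi$ has length $r_1/2$, so both $r_1$ and $r_1/2$ satisfy \eqref{lengths} for $Q_1$. As $\ell$ is odd, this forces $r_1=2$ and $Q_1\equiv-1\pmod\ell$. Then $\mu_1(Q_1)=\{1\}$. So all the $\Psi$, and hence all the lifts of $\phi'$, are unramified twists of one another.

On the other hand, $\overline\Psi$ is irreducible and $\overline\Psi{}^\sigma\cong\overline\Psi\nu\not\cong\overline\Psi$. Therefore $\phi'=\Ind\,\overline\Psi$ is irreducible and $\phi'\nu\cong\phi'$. In the data of $\phi'$ we thus have $r=1$ and $Q\equiv1\pmod\ell$. Then $\mu_1(Q)\neq\{1\}$, and $\phi'$ has two lifts which are not unramified twists of one another. This is a contradiction. The converse is clear.
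\end{proof}

Now let $\ell=2$, so that $p$ is odd and $I_F^\ell=I_{F_0}^\ell$. Assume that $\phi$ is $\sigma$-invariant, with data $(\theta,L_1,r,t_1)$. Let $W_L$ be the stabilizer of $\theta$ in $W_{F_0}$, and let $Q$ be the residue cardinality of $L$. By $\sigma$-invariance $W_FW_L=W_{F_0}$, so $L_1=LF$ is quadratic over $L$. Choosing the extension of $\theta$ on $W_L$, we get
\begin{equation}\label{restr}
[V]|_{W_F}=[V|_{W_{L_1}}].
\end{equation}
The integer $r$ is a power of $2$, so $\mu_r(Q)\neq\varnothing$. It follows that $\phi$ has a cuspidal extension $\phi'$, necessarily unique, with data $(\theta,L,r,t_0)$ for some $t_0$.

If $L_1/L$ is unramified, we take $\iota,\Fr^2$ as generators for $W_{L_1}/I_F^\ell$. If it is ramified, we choose $\Fr\in W_{L_1}$ and take $\iota^2,\Fr$. We write $V_1(\cdot,\cdot)$ for the representations of dimension $r/2$ of \S\ref{param} attached to $L_1$. We call $\pi$ \emph{exceptional} if $\ell=2$ and $\pi$ is $\sigma$-invariant with no $\sigma$-invariant lift.

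\begin{lemma}\label{even}
In this setting, $\pi$ is exceptional if and only if $r\geq2$ and one of the following holds.
\begin{enumerate}
\item[(U)] $L_1/L$ is unramified. Then $V(\xi,t)|_{W_{L_1}}\cong V_1(\xi,t)\oplus V_1(\xi^Q,t)$.
\item[(R)] $L_1/L$ is ramified and $Q^{r/2}\equiv1\pmod4$. Then $V(\xi,t)|_{W_{L_1}}\cong V_1(\xi^2,u)\oplus V_1(\xi^2,-u)$, where $u^2=t$. Moreover $\xi^{Q^{r/2}}=-\xi$, and $c\geq2$ in Lemma \ref{ring}.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r=1$, every restriction \eqref{restr} of a lift is irreducible. Let $r\geq2$. Case (U) is clear.

In case (R), let $2^j$ be the exact power of $2$ dividing $Q^r-1$. Then $2^{j-1}$ exactly divides $Q^{r/2}-1$, and $2^j\geq4r$. So $\mu_r(Q)$ consists of the primitive $2^j$-th roots of unity, $\xi^2\in\mu_{r/2}(Q)$, and $c=2^{j-1}/r\geq2$. The assertions follow.

In the only remaining case, $L_1/L$ is ramified, $r=2$ and $Q\equiv3\pmod4$. If $\xi$ has order $8$, then both $\xi$ and $\xi^2$ lie in $\mu_2(Q)$, so the restriction is irreducible.
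\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
(1) The irreducible parameter $\phi$ has an irreducible extension, and any lift of this extension is irreducible on $W_F$.

(2) We apply Lemma \ref{odd}. Put $e=e(\varphi)$, so that $\phi$ has length $r=e\ell^v>1$. If $\varphi^\sigma\not\cong\varphi$, then $\varphi^\sigma\cong\varphi\nu^{e/2}$. In that case $\varphi'=\Ind\,\varphi$ is irreducible with $e(\varphi')=e/2$, and $\bigoplus_{0\le i<r/2}\varphi'\nu^i$ is a cuspidal extension of $\phi$.

Otherwise $\varphi$ has two extensions $\varphi'$ and $\varphi'\omega$. Every extension of $\phi$ contains one of them and has length $r$. If $\varphi'\omega$ is not of the form $\varphi'\nu^i$, then $e(\varphi')=e$, and $\bigoplus_{0\le i<r}\varphi'\nu^i$ is a cuspidal extension. If it is of that form, then $e(\varphi')=2e$, and \eqref{lengths} shows that no extension is cuspidal.

(3) We have $n=r[L:F_0]\dim\theta$, with $r$ even and $\dim\theta$ odd. The ramification index of $L/F_0$ is a power of $2$. So $L_1/L$ is ramified exactly when $F/F_0$ is ramified and $L/F_0$ is unramified. Let $q$ be the residue cardinality of $F_0$. By Lemma \ref{even}, a $\sigma$-invariant lift exists if and only if $F/F_0$ is ramified, $q\equiv3\pmod4$, $r=2$ and $[L:F_0]$ is odd. The first two conditions mean that $\omega(-1)=-1$, and the last two mean that $n/2$ is odd.
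\end{proof}

\subsection{The fibre of base change}
From here to the end of Section 8, $F$ has characteristic $0$. Let $\fm\subset Z$ be the maximal ideal attached to $\phi$. The $\Fl$-algebra $Z'/\res(\fm)Z'$ involves finitely many blocks, and its points are the extensions of $\phi$. So it is finite-dimensional. Define
$$B=Z'/(\fc+\res(\fm)Z').$$
The points of $B$ are the cuspidal extensions of $\phi$.

\begin{proposition}\label{fibre}
We have $\dim B\leq2$. If $\pi$ is exceptional, then $\dim B=2$. If $\pi$ is not exceptional and has no $\sigma$-invariant lift, then $B=0$.
\end{proposition}

\begin{proof}
The last assertion follows from \S\ref{invlifts}. Let $\phi'$ be a cuspidal extension, with data $(\theta,L,r,t_0)$. Let $\Phi'=[V(\xi,t)]$ and $C$ be as in Lemma \ref{ring}.

Suppose first that $\ell$ is odd. Consider the representation of $W_L$
$$Y=\Hom_{I_{F_0}^\ell}\big(\theta,\Ind(\Phi'|_{W_F})\big)=V(\xi,t)\oplus V^\dagger,\qquad V^\dagger=\Hom_{I_{F_0}^\ell}(\theta,\Phi'\omega).$$
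It depends functorially on $\Phi'|_{W_F}$. So for $w_i\in W_L$, the coefficients of the polynomial $\det(\sum X_iw_i\mid Y)$ lie in the image of $Z$ in $C$.

\emph{Case 1: $\ell$ is odd and $\phi'\omega\not\cong\phi'$.} Then $B$ has two points, and we show that it is reduced at $\phi'$. Let $\widehat C$ be the completion of $C$ at $\phi'$, and let $D\subset\widehat C$ be the image of the $\fm$-adic completion of $Z$. As $\phi'$ and $\phi'\omega$ have no common constituent, the characteristic polynomials of $\Fr$ on the two summands of $Y$ have coprime reductions. By Hensel's lemma, both have coefficients in $D$, and the projector $\epsilon$ of $Y$ onto $V(\xi,t)$ lies in $D[\Fr]$. Hence $D$ contains $t$ and
$$s=\det\big((\iota-1)\epsilon+1-\epsilon\mid Y\big).$$
Thus $\widehat C/\fm\widehat C=\Fl$.

\emph{Case 2: $\ell$ is odd and $\phi'\omega\cong\phi'$.} Then $B$ is local, and twisting by $\omega$ defines an automorphism $\omega^*$ of $C$. It commutes with unramified twists, so it preserves the degree in $t$. Hence it preserves $\cO[s]$, and $\omega^*(t)=ut$ for a unit $u$ of $\cO[s]$. In $\Fl[s]/(s^c)$, the element $\omega^*(s)$ is a unit multiple of $s$. Taking determinants on $Y$, we see that the image of $Z$ contains $s\,\omega^*(s)$ and $ut^2$. So $B$ is a local quotient of
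$$\Fl[s,t^{\pm1}]/(s^2,\ ut^2-u(0)t_0^2),$$
and $\dim B\leq2$ because $\ell\neq2$.

\emph{Case 3: $\ell=2$.} Again $B$ is local. By \eqref{restr}, the image of $Z$ contains $s$ and $t^2$ if $L_1/L$ is unramified. If $L_1/L$ is ramified, it contains $t$ and $\det(\iota^2-1)$, which is congruent to $s^2$ modulo $2$. In both cases $\dim B\leq2$.

Assume finally that $\pi$ is exceptional. Let $C_1=\cO[s_1][u^{\pm1}]$ be the ring of Lemma \ref{ring} for the family $[V_1(\xi_1,u)]$, with its basis $(f_i)$ of monomials. Let $z\in Z$. By that lemma, the value of $z$ on the direct sum of two independent copies of this family lies in $C_1\otimes C_1$. It is symmetric, so it has the form
$$\sum_ia_i\,f_i\otimes f_i+\sum_{i<j}a_{ij}(f_i\otimes f_j+f_j\otimes f_i),\qquad a_i,a_{ij}\in\cO.$$
If both factors are specialized by the same homomorphism $\alpha$ to an $\Fl$-algebra, this becomes $\sum a_i\alpha(f_i)^2$.

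In case (U), the two summands in Lemma \ref{even} give the same homomorphism to $\Fl[t^{\pm1}]$ once we set $\xi=1$, namely $s_1\mapsto0$, $u\mapsto t$. So $Z$ maps to scalars under the surjection $C\to\Fl[t]/(t^2-t_0^2)$.

In case (R), we have $s_1(\xi^2)=\pm s$. The two summands thus give the same homomorphism to $\Fl[s,u^{\pm1}]/(s^c)$, where $u^2=t$. So $Z$ maps to scalars under the surjection $C\to\Fl[s]/(s^2)$, $t\mapsto t_0$, which exists because $c\geq2$.

In both cases $B$ has a quotient of dimension $2$.
\end{proof}

\section{The integral transfer theorem}

Let $H_n$ be the space of all hermitian matrices. Let $H'_n=\mathrm M_n(F_0)$, on which $N'\times N'$ acts by ${}^tu_1xu_2$. Let $\Delta_i$ be the leading principal minors. For $f\in\cS(H_n)$, $f'\in\cS(H_n')$ and a diagonal matrix $a\in G'$, put
\begin{align*}
\Omega(f)(a)&=\prod_{i<n}\omega(\Delta_i(a))\int_Nf(a\cdot u)\psi(u)^{-1}du,\\
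\Omega'(f')(a)&=\int_{N'\times N'}f'({}^tu_1au_2)\psi'(u_1u_2)^{-1}du_1du_2.
\end{align*}
The measures are self-dual. The volumes of compact open subgroups are then powers of $\sqrt p$, so these integrals take values in $\cO$. We say that $f$ and $f'$ \emph{match} if $\Omega(f)=\Omega'(f')$.

Let $\Gamma'$ be the module of coinvariants of $\cS(G')$ for the first factor of $N'\times N'$, twisted by $\psi'$. It is isomorphic to $\ind_{N'}^{G'}\psi'$. Put
$$\cM=\cS(X)_{N,\psi},\qquad\cM'=\Gamma'_{N',\psi'}.$$
The maps $\Omega$ and $\Omega'$ factor through these modules. By Theorem \ref{helm}, $\se\cM'$ is free of rank one over $\se Z'$ for each primitive idempotent $\se$.

\begin{theorem}\label{transfer}
Matching defines an isomorphism of $\cO$-modules $\cM\cong\cM'$, under which $z\in Z$ acts as $\res(z)$.
\end{theorem}

\subsection{The complex theory}
Let $Y$ be the subset of $H_n$ or $H_n'$ defined by $\Delta_1=\dots=\Delta_{n-1}=0$. Let $Y_0\subset Y$ be the linear subspace of matrices whose antidiagonal entries are all equal and whose entries above the antidiagonal are zero. Define the Fourier transform $f\mapsto\widehat f$ on $H_n$ and $H'_n$ by the kernel $\psi_0(-\mathrm{tr}(w_nxw_ny))$. We use the following results about complex valued functions.

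\begin{enumerate}
\item[(J1)] If $f$ and $f'$ match for $\psi_0$, then $\widehat f$ and $\widehat{f'}$ match for $\psi_0^{-1}$, up to a power of a Weil constant, which is an eighth root of unity \cite{J03}.
\item[(J2)] For $n\ge2$, every point of $Y\smallsetminus Y_0$ is fixed by an element of $N$, respectively $N'\times N'$, on which the character is non-trivial \cite{J03}. Consequently the twisted coinvariants of $\cS(Y\smallsetminus Y_0)\otimes\mathbb C$ vanish.
\item[(J3)] If the integrals of a function at all diagonal matrices vanish, then so do all its singular orbital integrals \cite{J02}. Equivalently, $\Omega$ and $\Omega'$ are injective on $\cM\otimes\mathbb C$ and $\cM'\otimes\mathbb C$.
\item[(FLO)] Let $\pi'$ be an irreducible essentially tempered representation of $G'$, with base change $\bc(\pi')$. Let $\beta_{\pi'}$ be its Bessel distribution, a non-zero linear form on $\cM'\otimes\mathbb C$ on which $Z'$ acts as it does on $\pi'$. Then there are a $G$-map $\lambda_{\pi'}:\cS(X)\otimes\mathbb C\to\bc(\pi')$ and a Whittaker functional $\Lambda$ on $\bc(\pi')$ such that $\Lambda(\lambda_{\pi'}(f))=\beta_{\pi'}(f')$ whenever $f$ and $f'$ match \cite[Theorems 0.3 and 12.4]{FLO}.
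\end{enumerate}

The transfer factor of \cite{FLO} differs from ours by a power of $\omega\circ\det$. This only twists $\pi'$ by a power of $\omega$, and does not change $\bc(\pi')$.

\subsection{Proof of Theorem \ref{transfer}}
We run Jacquet's induction \cite{J03}, in the form given to it in \cite{AG}, with coefficients in $\cO$. We prove by induction on $n$ that
\begin{equation}\label{lattices}
\Omega(\cS(H_n))=\Omega'(\cS(H_n')),\qquad\Omega(\cS(X))=\Omega'(\cS(G')),
\end{equation}
for every choice of $\psi_0$. The second equality follows from the first by multiplying by cut-off functions of the determinant. The case $n=1$ is trivial, so let $n\geq2$.

For $0<i<n$, let $O_i\subset H_n$ and $O_i'\subset H'_n$ be the open sets where $\Delta_i\neq0$. Write $X_i$ for the space $X$ in size $i$. The action map $(X_i\times H_{n-i})\times N_i\to O_i$ is a homeomorphism. So integration over $N_i$ against any character maps $\cS(O_i)$ onto $\cS(X_i)\otimes\cS(H_{n-i})$, and similarly on the split side. On $X_i\times H_{n-i}$, the transfer factor in size $n$ differs from the product of those in sizes $i$ and $n-i$ by $\omega(\Delta_i)^{n-i}$. Multiplication by this function preserves $\cS(X_i)$. By induction, $\Omega(\cS(O_i))=\Omega'(\cS(O'_i))$.

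The twisted coinvariants of $\cS(Y\smallsetminus Y_0)$ are torsion-free, so they vanish by (J2). Hence a function vanishing on $Y_0$ has the same orbital integrals as one supported in $\bigcup O_i$. It therefore has an $\cO$-valued match.

Let $f\in\cS(H_n)$ be arbitrary. Let $v\in H_n$ be a non-zero matrix whose only non-zero entries are $v_{1n}=-v_{n1}$. Then $v$ is orthogonal to $Y_0$ and does not belong to $Y_0$. If $v$ is large, the function $f_1(x)=f(x-v)$ vanishes on $Y_0$. The Fourier transform of $f_2=f-f_1$ also vanishes on $Y_0$. So $f_1$ has an $\cO$-valued match for $\psi_0$, and $\widehat{f_2}$ has one for $\psi_0^{-1}$. The Fourier transform preserves $\cO$-valued functions, so $f_2$ has an $\cO$-valued match by (J1) and Fourier inversion. The same argument applies with the two sides exchanged, and \eqref{lattices} follows.

The modules $\cM$ and $\cM'$ are torsion-free, so (J3) and \eqref{lattices} give an isomorphism $\mathsf t:\cM\to\cM'$. Let $z\in Z$ and $f\in\cM$. By (FLO), the element $\mathsf t(zf)-\res(z)\mathsf t(f)$ is killed by $\beta_{\pi'}$ for every tempered $\pi'$. These representations are Zariski dense in the spectrum of each reduced ring $\se Z'\otimes\mathbb C$, and $\se\cM'$ is free of rank one. So this element is zero. \qed

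\section{An upper bound for the multiplicities}

Let $\pi$, $\fm$ and $B$ be as in Section 5.

\begin{proposition}\label{upper}
We have $\dim\Hom_G(\cS(X),\pi)\leq\dim B$.
\end{proposition}

\subsection{Transfer preserves cuspidality}
Fix a non-zero Whittaker functional $\Lambda$ on $\pi$, and let $\lambda\in\Hom_G(\cS(X),\pi)$. Then $\Lambda\circ\lambda$ is a linear form on $\cM$ which kills $\fm\cM$ and determines $\lambda$. By Theorem \ref{transfer}, it corresponds to a linear form $\beta:\cM'\to\Fl$ which kills $\res(\fm)\cM'$.

For $f'\in\cS(G')$, put $W_{f'}(g)=\beta(gf')$. These Whittaker functions form a representation $V$ of $G'$. It is a quotient of $\Gamma'/\res(\fm)\Gamma'$, so it is admissible and lies in finitely many blocks. Hence $V$ has finite length.

\begin{lemma}\label{asymp}
For $0<i<n$ and $W\in V$, we have $W(\zeta_i^{2j})=0$ for all large $j$.
\end{lemma}

\begin{proof}
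Write $\zeta=\zeta_i$. Define $\Omega_i$ like $\Omega$, with $\psi$ replaced by the character which agrees with it on $N\cap M_i$ and is trivial on $N_i$. Define $\Omega_i'$ by making the same change in the variable $u_2$ only. Let $f\in\cS(O_i\cap X)$ and $f'\in\cS(O_i'\cap G')$. On their supports the $N_i$-coordinates are bounded. Conjugating the variable of integration by powers of $\zeta$, we get, for all large $j$ and all $a$,
$$\Omega(\zeta^jf)(a)=c_j\,\Omega_i(f)(a\zeta^{2j}),\qquad\Omega'(\zeta^{2j}f')(a)=c'_j\,\Omega'_i(f')(a\zeta^{2j}),$$
where $c_j$ and $c_j'$ are powers of $p$.

As in the proof of Theorem \ref{transfer}, equality \eqref{lattices} in sizes $i$ and $n-i$ shows that, given $f'$, we can choose $f$ with $\Omega_i(f)=\Omega'_i(f')$. Then for large $j$,
$$W_{f'}(\zeta^{2j})=c'_jc_j^{-1}\Lambda(\pi(\zeta^j)\lambda(f)).$$
The right side vanishes for large $j$. Indeed, $\pi$ is cuspidal, so $\lambda(f)$ is a sum of vectors $\pi(u)v-v$ with $u\in N_i$, and $\zeta^ju\zeta^{-j}$ tends to $1$.

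Only the open double coset contributes to the Jacquet module of a Gelfand--Graev representation \cite[\S2.2]{BH}; this holds over $\cO$ by torsion-freeness. In other words,
\begin{equation}\label{rodier}
\cS(O_i'\cap G')\to\Gamma'_{N_i'}\ \text{ is surjective, and }\ \Gamma'_{N'_i}\cong\ind_{N'\cap M_i'}^{M_i'}\psi'.
\end{equation}
So every $W\in V$ is the sum of some $W_{f'}$ as above and of functions $uW_1-W_1$ with $u\in N_i'$ and $W_1\in V$. The latter also vanish at $\zeta^{2j}$ for large $j$.
\end{proof}

\begin{lemma}\label{cusp}
All proper Jacquet modules of $V$ are zero.
\end{lemma}

\begin{proof}
Fix $i$ and $W\in V$. Since $V_{N'_i}$ has finite length, it is killed by $P(\zeta_i^2)$ for some polynomial $P$ with $P(0)\neq0$. So $P(\zeta_i^2)W$ is a finite sum of functions $uW_1-W_1$ with $u\in N_i'$. Hence there is $\epsilon>0$ such that this function vanishes at all diagonal $a$ with $|a_i/a_{i+1}|<\epsilon$.

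For such $a$, the sequence $(W(a\zeta_i^{2j}))_{j\geq0}$ satisfies the linear recurrence given by $P$. It is eventually zero, by Lemma \ref{asymp} applied to $aW$. As $P(0)\neq0$, we get $W(a)=0$. Like any Whittaker function, $W$ also vanishes at $a$ when some $|a_i/a_{i+1}|$ is large. By the Iwasawa decomposition, every $W\in V$ is therefore compactly supported modulo $F_0^\times N'$.

The central element $\varpi$ satisfies on $V$ a polynomial with non-zero constant term. So a function in $V$ is determined by its restriction to the set $\{\epsilon\leq|\det g|\leq\epsilon^{-1}\}$, for a suitable fixed $\epsilon>0$. Extending this restriction by zero gives an $\mathrm{SL}_n(F_0)$-equivariant embedding $V\hookrightarrow\ind_{N'}^{G'}\psi'\otimes\Fl$.

By \eqref{rodier}, $V_{N_i'}$ then embeds in $\ind_{N'\cap M'_i}^{M'_i}\psi'\otimes\Fl$, compatibly with the action of $\diag(\varpi^{n-i}1_i,\varpi^{-i}1_{n-i})$. This element acts locally finitely on the first space. It has no non-zero finite vector in the second, by compactness of supports. Thus $V_{N_i'}=0$.
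\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
By Lemma \ref{cusp} and Proposition \ref{flat}, $\fc$ kills $V$. So $\beta$ factors through $\cM'/(\fc+\res(\fm)Z')\cM'\cong B$. The map $\lambda\mapsto\beta$ is linear and injective.
\end{proof}

\subsection{The non-exceptional case}
We can now prove Theorem \ref{main} when $F$ has characteristic $0$ and $\pi$ is not exceptional. If $\pi$ has no $\sigma$-invariant lift, then $B=0$ by Proposition \ref{fibre}, and we are done by \eqref{frob} and Proposition \ref{upper}.

Suppose that $\pi$ has a $\sigma$-invariant lift $\widetilde\pi$. Write $\widetilde\pi=\ind_{\boldsymbol J}^G\widetilde\rho$, with $\boldsymbol J$ open and compact modulo the centre and $\widetilde\rho$ integral of finite dimension \cite{V96}. Then $\pi$ is induced from the reduction of $\widetilde\rho$. Let $x\in X$. By \cite{FLO}, $\widetilde\pi$ is distinguished by $G_x$. By Mackey's formula, $\widetilde\rho$ has a non-zero linear form invariant under $\boldsymbol J\cap gG_xg^{-1}$ for some $g\in G$. After scaling, this form has non-zero reduction, so $\pi$ is distinguished by $G_x$. Thus $d^\pm(\pi)\geq1$, and the same holds for $\pi^\vee$. Since $\dim B\leq2$, these inequalities are equalities.

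\section{The exceptional case}

We produce two invariant linear forms on an exceptional representation from representations in characteristic $0$ which are not cuspidal, but are relatively cuspidal.

\subsection{Relatively cuspidal representations are generic}

\begin{proposition}\label{relcusp}
Let $V\subset C^\infty(X,\Fl)$ be a non-zero subrepresentation consisting of functions with compact support modulo the centre of $G$. Then $V_{N,\psi}\neq0$.
\end{proposition}

Let $N^j\subset N$ be the subgroup of matrices whose first $j$ columns are those of the identity. Thus $N^n=1$, $N^1=N$, and $N^{j-1}=N^j\rtimes C_j$, where $C_j\cong F^{j-1}$ is the $j$-th column group.

\begin{lemma}\label{orbit}
For $2\leq j\leq n$ and $x\in X$, the space $D=\cS(x\cdot N^{j-1})_{N^j,\psi}\otimes\Fl$ has no non-zero $C_j$-invariant vector.
\end{lemma}

\begin{proof}
Let $\psi^j(u)=\psi_0(\mathrm{tr}_{F/F_0}\sum_{b>j}u_{b-1,b})$, a character of $N$ which is trivial on $C_j$ and equals $\psi$ on $N^j$. Let $S$ be the stabilizer of $x$ in $N^{j-1}$, and let $\overline S$ be its image in $C_j$, which is an $F_0$-subspace. Then $D=0$ unless $\psi^j$ is trivial on $S\cap N^j$, in which case $D\cong\ind_{\overline S}^{C_j}(\psi^j)^{-1}$. So a non-zero invariant vector can exist only if
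$$\overline S=C_j\qquad\text{and}\qquad\psi^j|_S=1.$$
Assume these two conditions. They depend only on the $N$-orbit of $x$, so by Gaussian elimination we may take $x$ to be monomial. Let $w$ be the underlying involution of $\{1,\dots,n\}$.

The involution $U\mapsto-x^{-1}U^*x$ is $\sigma$-semilinear, and sends the matrix position $(a,b)$ to $\vartheta(a,b)=(w(b),w(a))$. The Lie algebra of $S$ consists of its fixed points supported on $\Phi=\{(a,b):a<b,\ b\geq j\}$. Put $\Sigma=\{(b-1,b):b>j\}$. The two conditions imply:
\begin{enumerate}
\item[(a)] for $i<j$, the position $\vartheta(i,j)$ lies in $\Phi$ and differs from $(i,j)$;
\item[(b)] no element of $\Sigma$ is sent by $\vartheta$ into $\Phi\smallsetminus\Sigma$.
\end{enumerate}
For (a), note that the entry at a position fixed by $\vartheta$ is confined to an $F_0$-line.

If $w(j)<j$, then $(w(j),j)$ is fixed by $\vartheta$, contrary to (a). So $w(j)\geq j$, and (a) gives $w(i)>j$ for all $i<j$. Let $b=\min_{i<j}w(i)$. Then $(b-1,b)\in\Sigma$, and $w(b)<j\leq w(b-1)$ by minimality of $b$. Thus $\vartheta(b-1,b)\in\Phi\smallsetminus\Sigma$, contrary to (b).
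\end{proof}

\begin{proof}[Proof of Proposition \ref{relcusp}]
The orbits of the groups $N^j$ are closed, and the determinant is constant on them. So the functions in $V$ have compact support on each orbit. We show by descending induction on $j$ that, for some $x\in X$, the restriction map
$$V\longrightarrow\cS(x\cdot N^j)_{N^j,\psi}\otimes\Fl$$
is non-zero. This is clear for $j=n$, and the case $j=1$ gives the proposition.

Assume it for $j\geq2$ and $x$. Then the image $D_0$ of $V$ in the space $D$ of Lemma \ref{orbit} is non-zero, so $C_j$ acts non-trivially on it. Hence $(D_0)_{C_j,\chi}\neq0$ for some non-trivial character $\chi$ of $C_j$. By exactness, $V\to D_{C_j,\chi}$ is non-zero. Some element of $\GL_{j-1}(F)$ conjugates $\chi$ to $\psi|_{C_j}$ and preserves $(N^j,\psi)$. Translating by it gives the assertion for $j-1$.
\end{proof}

\subsection{The multiplicities}
Let $\pi$ be exceptional. By Proposition \ref{fibre}, $B$ is a local quotient of dimension $2$ of the ring $C=\cO[s][t^{\pm1}]$ attached to the cuspidal extension $\phi'$. Choose two distinct elements $t',t''\in\cO$ reducing to $t_0$. The maximal ideal of $B$ has square zero, so $B$ is a quotient of the reduced finite flat $\cO$-algebra
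$$C_0=C/((t-t')(t-t'')).$$
Let $\Xi$ be the finite set of cuspidal $\KK$-representations of $G'$ given by the points of $C_0$.

For $\pi'\in\Xi$, Lemma \ref{even} shows that $\bc(\pi')=\delta\times\delta^\sigma$, where $\delta$ is cuspidal and $\delta^\sigma\not\cong\delta$. By Theorem \ref{generic} in characteristic $0$, the map $\lambda_{\pi'}$ of (FLO) vanishes on $\cS(X^-)$.

Moreover $\bc(\pi')$ and its contragredient are relatively cuspidal: their embeddings in $C^\infty(X)$ consist of functions with compact support modulo the centre. To see this we use the criterion of Kato and Takano \cite{KT}, noting that $p$ is odd. It suffices to check that, for each proper parabolic subgroup opposite to its image under the unitary involution, the Jacquet module has no linear form invariant under the fixed points of the Levi factor. These fixed points form a product of unitary groups. The only non-zero proper Jacquet modules have constituents $\delta\otimes\delta^\sigma$ and $\delta^\sigma\otimes\delta$, or their duals, and $\delta$ is not distinguished by any unitary group. So the criterion applies.

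Let $\mathcal V$ be the image of
$$\bigoplus_{\pi'\in\Xi}\lambda_{\pi'}:\cS(X)\longrightarrow\bigoplus_{\pi'\in\Xi}\bc(\pi').$$
By what precedes, the map $\cS(X)\to\mathcal V$ kills $\cS(X^-)$. For each open pro-$p$-subgroup $K$, it also kills the $K$-invariant functions supported outside some set which is compact modulo the centre. Hence, for any irreducible $\Fl$-quotient $\rho$ of $\mathcal V$, the representation $\rho^\vee$ embeds in $C^\infty(X,\Fl)$ with compact supports modulo the centre. By Proposition \ref{relcusp}, \emph{every irreducible $\Fl$-quotient of $\mathcal V$ is generic}.

By exactness, $\mathcal V_{N,\psi}$ is the image of $\cM$ in $\bigoplus\bc(\pi')_{N,\psi}$. By Theorem \ref{transfer} and (FLO), this image is isomorphic to $C_0$, with $Z$ acting through $\res$. So each non-zero linear form $\beta$ on $B$ gives a non-zero $G$-map
$$\lambda_\beta:\mathcal V\longrightarrow\Ind_N^G\psi\otimes\Fl,$$
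whose image is killed by $\fm$.

The space of Whittaker functions killed by $\fm$ is the contragredient of the fibre of a Gelfand--Graev representation at a maximal ideal of $Z$. By Theorem \ref{helm}(3), it has finite length and a single generic constituent. This constituent is $\pi$, and it is the socle, because irreducible spaces of Whittaker functions are generic. So the image of $\lambda_\beta$ contains $\pi$, and its quotient by $\pi$ has no generic constituent. That quotient is a quotient of $\mathcal V$, so it is zero.

Thus $\beta\mapsto\lambda_\beta$ embeds the dual of $B$ in $\Hom_G(\cS(X^+),\pi)$. By Proposition \ref{upper}, the latter space has dimension $2$ and $\Hom_G(\cS(X^-),\pi)=0$. This completes the proof of Theorem \ref{main} in characteristic $0$.

\section{Fields of positive characteristic}

Let $F$ have characteristic $p$ and ring of integers $\fo$. Fix $m\geq1$, and put $K_0=\GL_n(\fo)$ and $K=1+\varpi^m\mathrm M_n(\fo)$. Let $\cH$ be the ring $\mathbb Z[K\backslash G/K]$. It acts on $\mathbb Z[X/K]$ on the right by
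$$[x]\cdot[KgK]=\sum_{g'K\subset KgK}[x\cdot g'].$$

For each integer $h$ there is a quadratic extension $F^\sharp/F_0^\sharp$ in characteristic $0$ with a $\sigma$-equivariant isomorphism
$$\fo/\varpi^h\cong\fo^\sharp/(\varpi^\sharp)^h$$
sending $\varpi$ to $\varpi^\sharp$. To construct it, choose $F_0^\sharp$ with the same truncated ring of integers as $F_0$, and lift the minimal polynomial of a generator of $\fo$ over $\fo_{F_0}$. When $h$ is large, this isomorphism lets us speak of corresponding matrices in any fixed bounded subset of $G$ or $X$. Also, for $h$ large, Kazhdan \cite{K} constructed a ring isomorphism $\cH\cong\cH^\sharp$. It is given by a bijection of double cosets defined through the Cartan decomposition, and it commutes with $\sigma$.

\begin{theorem}\label{close}
For $h$ large enough, there is a bijection $X/K\to X^\sharp/K^\sharp$ which preserves the decomposition $X=X^+\sqcup X^-$ and induces an isomorphism of $\cH$-modules.
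\end{theorem}

We follow the strategy of Aizenbud, Avni and Gourevitch \cite{AAG}: first compare the orbits, then use a finite presentation. Their setting requires smooth integral models, so we give a direct argument which allows wild ramification.

\subsection{Comparison of orbits}
Normalize the valuation by $v(\varpi)=1$. The valuation of a matrix is the least valuation of its entries. Fix an integer $d\geq0$ and $\epsilon\in\varpi^{-d}\fo$ with $\epsilon+\sigma(\epsilon)=1$, and put $c_0=m+2d$. For large $h$ the same $d$ works for $F^\sharp$, so the next two lemmas hold over both fields.

\begin{lemma}\label{hensel}
If $x,y\in X$ and $v(x^{-1}y-1)\geq c_0$, then $y\in x\cdot K$.
\end{lemma}

\begin{proof}
Put $U=x^{-1}y-1$, so that $U^*x=xU$. The equation $S+\epsilon\sigma(\epsilon)S^2=U$ has a solution $S$ which is $U$ times a power series in $\epsilon\sigma(\epsilon)U$ with integer coefficients. Then $S^*x=xS$, the matrix $g=1+\epsilon S$ lies in $K$, and $g^*xg=x(1+U)=y$.
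\end{proof}

Call $x\in X$ \emph{reduced} if it is block diagonal, with blocks in groups $F^\times\GL_k(\fo)$ and of strictly increasing valuations. Every $K_0$-orbit contains a reduced matrix. Indeed, an entry of least valuation lets one split off a line if some diagonal entry has that valuation, and a plane otherwise.

Let $\lambda_1(x)\leq\dots\leq\lambda_n(x)$ be the valuations of the elementary divisors of $x$, and put $\gamma_i(x)=\lambda_{i+1}(x)-\lambda_i(x)$. Put $a_i=\zeta_i^{-1}$ for $1\leq i\leq n$. If $x$ is reduced and $\gamma_i(x)>0$, then $x\cdot a_i$ is reduced; its $i$-th gap is $\gamma_i(x)+2$ and the other gaps are unchanged.

\begin{lemma}\label{gap}
Let $0<i<n$, and let $x,y$ be reduced with $\gamma_i(x),\gamma_i(y)\geq c_0$.
\begin{enumerate}
\item We have $x\cdot Ka_iK=x\cdot a_iK$.
\item For $k\in K_0$, we have $y\in x\cdot kK$ if and only if $y\cdot a_i\in x\cdot a_ikK$.
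\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=\diag(x_1,x_2)\in M_i$, so that $v(x_1^{-1})+v(x_2)\geq c_0$. Let $\overline N_i$ be opposite to $N_i$, and let $\overline u\in K_0\cap\overline N_i$ have lower left block $b$. Then $x\cdot\overline u=\diag(x_1',x_2')\cdot u$, where
$$x_1'=x_1+b^*x_2b,\qquad x_2'=x_2-x_2b\,x_1'^{-1}b^*x_2,$$
and $u\in N_i$ has upper right block $x_1'^{-1}b^*x_2$. Applying Lemma \ref{hensel} to both blocks, we get
\begin{equation}\label{absorb}
x\cdot\overline u\in x\cdot(K\cap P_i).
\end{equation}
Since $K=(K\cap\overline N_i)(K\cap P_i)$ and $a_i^{-1}(K\cap P_i)a_i\subset K$, this proves (1).

For (2), we show that $y\in x\cdot kK$ if and only if there is $k_1\in K_0\cap M_i$ with
$$k\in(K_0\cap\overline N_i)k_1K\qquad\text{and}\qquad y\in x\cdot(K\cap M_i)k_1.$$
This suffices, since $a_i$ is central in $M_i$. The condition is sufficient by \eqref{absorb}.

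Conversely, we may assume that $y=x\cdot k$. Write $y=\diag(y_1,y_2)$; then $v(y_2)=v(x_2)$. The equation $xk=(k^*)^{-1}y$ shows that the upper right block of $k$ has valuation at least $c_0$. So $k=\overline uk_1u$ with $\overline u\in K_0\cap\overline N_i$, $k_1\in K_0\cap M_i$ and $u\in K\cap N_i$. By \eqref{absorb}, $y=x\cdot k_2k_1u'$ for some $k_2\in K\cap M_i$ and $u'\in N_i$. As $x$ and $y$ are block diagonal, $u'=1$.
\end{proof}

\subsection{Proof of Theorem \ref{close}}
Write each reduced matrix as
$$x=x_0\cdot a,\qquad a=a_1^{j_1}\cdots a_n^{j_n}.$$
For $i<n$, we take $j_i=0$ if $\gamma_i(x)<c_0$, and otherwise we take $j_i$ maximal such that $\gamma_i(x_0)\geq c_0$. We take $j_n$ such that $0\leq\lambda_n(x_0)<2$. Then $x_0$ is reduced and lies in a fixed compact set, and $a$ depends only on the elementary divisors of $x$. For $k\in K_0$, define
$$(x\cdot kK)^\sharp=x_0^\sharp\cdot a^\sharp k^\sharp K^\sharp,$$
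where $x_0^\sharp$ is a reduced matrix corresponding to $x_0$, and $k^\sharp$ corresponds to $k$.

Let $x$ and $y$ be reduced with the same elementary divisors. By Lemma \ref{gap}(2), the relation $y\in x\cdot kK$ is equivalent to $y_0\in x_0\cdot kK$. By Lemma \ref{hensel}, the latter can be read modulo $\varpi^h$, once $h$ exceeds a bound independent of $x$ and $y$. The same holds over $F^\sharp$. So our map is well defined and bijective. On any fixed compact subset of $X$, it sends an orbit to the orbit of a corresponding matrix when $h$ is large, again by Lemma \ref{hensel}.

By Lemma \ref{gap}(1), over both fields we have
\begin{equation}\label{gen}
[x_0]\cdot[Ka_1K]^{j_1}\cdots[Ka_nK]^{j_n}[kK]=\prod_{i}|Ka_iK/K|^{j_i}\ [x\cdot k].
\end{equation}
So the finitely many classes $[x_0]$ generate $\mathbb C[X/K]$ over $\cH\otimes\mathbb C$. This algebra is Noetherian \cite{Be}, so the relations among these generators are generated by finitely many of them, chosen independently of $h$. Each involves only finitely many orbits and cosets. Hence, for large $h$, they hold among the $[x_0^\sharp]$.

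We obtain an $\cH$-linear map $\mathbb C[X/K]\to\mathbb C[X^\sharp/K^\sharp]$ sending $[x_0]$ to $[x_0^\sharp]$. By \eqref{gen}, it is the map induced by our bijection, which is therefore $\cH$-linear over $\mathbb Z$. Finally, $X^+/K$ is the set of orbits occurring in $[w_n]\cdot\cH$, so it is preserved. \qed

\subsection{Proof of Theorems \ref{main} and \ref{generic}}
Let $R$ be $\Fl$, $\KK$ or $\mathbb C$. The $R$-representations generated by their $K$-fixed vectors are those of depth at most $m-1$. They form a direct factor of the category of smooth representations (\cite[II.5]{V96}, \cite[Appendice]{D}), and this factor is equivalent to the category of $\cH\otimes R$-modules. So for $\pi$ irreducible with $\pi^K\neq0$,
$$d^\pm(\pi)=\dim\Hom_{\cH}\big(\pi^K,R^{X^\pm/K}\big).$$
Let $\pi^\sharp$ be the irreducible representation of $G^\sharp$ with the same Hecke module. By Theorem \ref{close}, for large $h$ we have
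$$d^\pm(\pi)=d^\pm(\pi^\sharp).$$

The correspondence $\pi\mapsto\pi^\sharp$ commutes with $\sigma$. It preserves cuspidality, which means that $[KgK]$ acts by zero outside a set compact modulo the centre. For cuspidal representations it preserves integrality, which is a condition on the central character. It commutes with reduction modulo $\ell$, because taking $K$-invariants is exact. Hence a cuspidal $\Fl$-representation $\pi$ falls under the same case of Theorem \ref{main} as $\pi^\sharp$. This proves Theorem \ref{main}.

Over $\mathbb C$, for $m$ and $h$ large, the correspondence preserves essential square-integrability and commutes with parabolic induction \cite{ABPS}. So $(\delta_1\times\dots\times\delta_k)^\sharp=\delta_1^\sharp\times\dots\times\delta_k^\sharp$, and $\delta_i^\sharp$ is $\sigma$-invariant exactly when $\delta_i$ is. Theorem \ref{generic} therefore follows from its characteristic $0$ case. \qed

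\end{document}
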